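\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[No touchdown at points of small permittivity]{A short proof of no touchdown at points of small permittivity, and on the boundary, for the MEMS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic equation $u_t-\Delta u=f(x)(1-u)^{-p}$, which models a micro-electromechanical device with permittivity profile $f$. Esteve and Souplet proved that touchdown is impossible where $f$ lies below a threshold that degenerates at the boundary. We give a short proof of their result, using only the convexity of the nonlinearity, the maximum principle and the positivity of the heat kernel.

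The proof yields a threshold which is uniform in the closed domain. It also shows that touchdown never occurs on the boundary, whatever the profile and the smooth bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical problem and background}

Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain, let $p>0$, and let $E$ be the set of nonnegative H\"older continuous functions on $\overline\Omega$. For $f\in E$, this note deals with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=f(x)(1-u)^{-p}, & t>0,\ x\in\Omega,\\
u=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=0, & x\in\Omega.
\end{array}\right.
\end{equation}
When $p=2$, the unknown $u$ is the deflection of an elastic membrane which a voltage pulls towards a rigid plate at distance $1$, and $f$ describes the dielectric permittivity of the membrane (see \cite{EGG}).

Let $u$ be the maximal classical solution and $T=T_f$ its existence time. We have $0\le u<1$, and $T$ can be finite only if $\sup u=1$. In that case, the \emph{touchdown set} $\cT_f$ consists of those $x_0\in\overline\Omega$ for which $u(t_j,x_j)\to1$ along some sequence $t_j\uparrow T$, $x_j\to x_0$.

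Touchdown at zeros of $f$ was excluded in \cite{GG08}, \cite{G08} under the assumption that $\cT_f$ is a compact subset of $\Omega$. Guo and Souplet \cite{GS} removed this assumption for interior zeros. Esteve and Souplet \cite{ES} then treated points where $f$ is positive but small, and in \cite{ES2} they refined the method to obtain good numerical thresholds for $n=1$. Our purpose is to give a simpler proof of the main result of \cite{ES}.

\subsection{Results (I): points of small permittivity}

Write $\delta(x)={\rm dist}(x,\partial\Omega)$. As in \cite{ES}, we suppose that, for some $M,r>0$ and some ball $B\subset\Omega$ of radius $r$,
\begin{equation}\label{H}
T_f\le M,\qquad \|f\|_\infty\le M,\qquad f\ge r\chi_B.
\end{equation}
The two assertions below are Theorems 1.1 and 1.2 of \cite{ES}.

\begin{theorem}[Esteve--Souplet]\label{thmES}
Let $f\in E$ satisfy \eqref{H}. There is a constant $\gamma_0=\gamma_0(p,\Omega,M,r)>0$ with the following properties.

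(i) If $x_0\in\Omega$ and $f(x_0)<\gamma_0\,\delta^{p+1}(x_0)$, then $x_0\notin\cT_f$.

(ii) If $\omega\subset\subset\Omega$ and $\sup_{\overline\Omega\setminus\omega}f<\gamma_0\,{\rm dist}^{p+1}(\omega,\partial\Omega)$, then $\cT_f\subset\omega$.
\end{theorem}

It turns out that the distance to the boundary plays no role. We shall prove the following statement, which contains both assertions, with $\gamma_0=\gamma\,({\rm diam}\,\Omega)^{-p-1}$.

\begin{theorem}[Uniform threshold for touchdown]\label{thmU}
Let $f\in E$ satisfy \eqref{H}. There is a constant $\gamma=\gamma(p,\Omega,M,r)>0$ such that
$$\cT_f\subset\{x\in\overline\Omega;\ f(x)\ge\gamma\}.$$
\end{theorem}

Let us compare the proofs. Following Friedman and McLeod \cite{FM} (see \cite{G1} for quenching), one would like to apply the maximum principle to $u_t-\gamma(1-u)^{-p}$. The obstacle is that this function is negative on $\partial\Omega$. The proofs known to us \cite{GS}, \cite{ES}, \cite{ES2} therefore use $u_t-\varepsilon a(x)h(u)$, where $h$ is a perturbation of the nonlinearity and the weight $a$ vanishes on $\partial\Omega$ and satisfies a nonlinear differential inequality. In \cite{ES}, uniform control of $a$ requires a family of harmonic functions, a compactness argument with the Hopf lemma, and an extension operator. Heat kernel bounds up to the boundary then lead to a type~I estimate, from which the theorem is deduced by means of parabolic supersolutions.

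Here we keep the original function, but we work on the set $\{u>3/4\}$, which does not meet $\partial\Omega$ before time $T$. All that is needed is a lower bound for $u_t$ on the level set $\{u=3/4\}$. It comes from one observation: a multiple $\psi$ of the torsion function is a stationary supersolution near $\partial\Omega$, so that, by convexity, $u-\psi$ is there a subsolution of the linear equation solved by $u_t$. Once $u_t\ge\gamma(1-u)^{-p}$ is known on $\{u>3/4\}$, the function $u(t,\cdot)$ is strictly subharmonic wherever $u>3/4$ and $f<\gamma$, and this keeps it away from $1$. No weight, Hopf lemma, boundary heat kernel bound or type~I estimate is needed.

\subsection{Results (II): boundary points}

Whether touchdown can take place on $\partial\Omega$ is stated as an open problem in \cite{GS} and \cite{ES}. It was ruled out for convex $\Omega$ and $f$ nonincreasing towards the boundary \cite{G08}, for $p<1$ or $f=o(\delta^{p+1})$ \cite{GS}, and in the setting of Theorem~\ref{thmES}(ii). Our lower bound on $u_t$ settles the general case. This by-product is not used in the proof of Theorems~\ref{thmES} and~\ref{thmU}.

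\begin{theorem}[Global type I estimate and no touchdown on the boundary]\label{thmB}
Let $f\in E$ satisfy \eqref{H}. There are constants $\kappa,C>0$, depending only on $p,\Omega,M,r$, such that
\begin{equation}\label{global}
1-u(t,x)\ge\kappa\,(T-t)^{\frac1{p+1}}\quad\text{and}\quad u(t,x)\le C\,\delta^{\frac1{p+1}}(x)\qquad\text{in }[0,T)\times\Omega.
\end{equation}
In particular, $\cT_f$ is a compact subset of $\Omega$ for every $f\in E$ with $T_f<\infty$.
\end{theorem}

\begin{remark}
Besides the Friedman--McLeod function, several ingredients have antecedents. The inequality $u_t\ge e^{t\Delta}f$ is used in \cite{GS}, \cite{ES}, and so is a separate treatment of large and small values of $u$, on a fixed interior ball. The paraboloid of Section~\ref{secU} appears in the supersolution of \cite[Lemma~4.1]{ES}, and the torsion function serves as a boundary barrier, for another purpose, in \cite[Section~5]{ES}. As far as we recall, the idea of reading the equation at fixed time as an elliptic inequality goes back to the treatment of zeros of $f$ in \cite{GG08}, \cite{G08}. What we have not seen elsewhere is the comparison of $u_t$ with $u-\psi$, and its use to start the Friedman--McLeod argument from a level set of $u$.
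\end{remark}

Section~\ref{secBasic} collects some elementary estimates, and Section~\ref{secKey} gives the lower bound on $u_t$. Theorems~\ref{thmES} and~\ref{thmU} are proved in Section~\ref{secU}, and Theorem~\ref{thmB} in Section~\ref{secB}.

\section{Notation and basic estimates}\label{secBasic}

We assume \eqref{H} throughout. Put
$$g(s)=(1-s)^{-p},\qquad \cL z=z_t-\Delta z-f(x)g'(u)z.$$
On $[0,1)$, the function $g$ is increasing and convex, and $g\ge1$. By standard parabolic regularity, $u_t$ belongs to
$$X:=C((0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\Omega),$$
and differentiating \eqref{P} in time gives $\cL u_t=0$. We denote by $e^{t\Delta}$ the Dirichlet heat semigroup of $\Omega$. Its kernel $G$ is continuous and positive on $(0,\infty)\times\Omega\times\Omega$.

Let $A=2^pM$ and $t_0=1/(2A)$, and let $\psi\in C^2(\overline\Omega)$ solve
$$-\Delta\psi=A\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega.$$
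Then $\psi>0$ in $\Omega$, and $A$ has been chosen so that
\begin{equation}\label{A}
f(x)g(s)\le A\qquad\text{for }x\in\overline\Omega,\ 0\le s\le1/2.
\end{equation}
Finally, define the compact subset of $\Omega$
$$K=\{x\in\overline\Omega;\ \psi(x)\ge1/2\ \text{ or }\ \delta(x)\ge r/2\}.$$
Note that $A$, $t_0$, $\psi$ and $K$ depend only on $p,\Omega,M,r$.

\begin{lemma}[Short time and interior estimates]\label{basic}
(i) We have $T>t_0$, and $u\le\min(1/2,\psi)$ in $[0,t_0]\times\overline\Omega$.

(ii) We have $u_t\ge0$, and there is $c=c(p,\Omega,M,r)>0$ such that $u_t\ge c$ in $[t_0,T)\times K$.
\end{lemma}

\begin{proof}
(i) By \eqref{A}, the function $At$ is a supersolution of \eqref{P} on $[0,t_0]$. Hence $T>t_0$ and $u\le At\le1/2$ for $t\le t_0$. For such $t$ we thus have $u_t-\Delta u\le A=-\Delta\psi$, so that $u\le\psi$.

(ii) Let $0<h<T$. Since $u(h)\ge0=u(0)$, the function $v(t)=u(t+h)-u(t)$ is nonnegative by comparison. Therefore $v_t-\Delta v\ge0$. Using also $u_t-\Delta u\ge f$, we get
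$$v(t)\ge e^{t\Delta}u(h)\ge\int_t^{t+h}e^{s\Delta}f\,ds.$$
Dividing by $h$ and letting $h\to0$ gives $u_t\ge e^{t\Delta}f\ge0$. The ball $B'$ of radius $r/2$ concentric with $B$ lies in $K$, and $f\ge r$ on $B'$. As $T\le M$, we may take
\[c=r\,|B'|\min_{[t_0,M]\times K\times K}G>0.\qedhere\]
\end{proof}

We also recall the weak maximum principle on an open set which need not be a cylinder.

\begin{lemma}[Maximum principle]\label{MP}
Let $Q\subset(t_0,T)\times\Omega$ be open and let $J\in X$. If $\cL J\ge0$ in $Q$ and $J\ge0$ on $\partial Q\cap\{t<T\}$, then $J\ge0$ in $Q$.
\end{lemma}

\begin{proof}
Fix $T'\in(t_0,T)$ and $\lambda>\sup_{[0,T']\times\Omega}fg'(u)$. A negative minimum of $e^{-\lambda t}J$ over $\overline Q\cap\{t\le T'\}$ would be attained at a point of $Q$. There $J_t\le\lambda J$ and $\Delta J\ge0$, whence $\cL J\le(\lambda-fg'(u))J<0$, a contradiction.
\end{proof}

\section{Lower estimate for $u_t$}\label{secKey}

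All three theorems rest on the following estimate, in which $c$ is the constant of Lemma~\ref{basic}.

\begin{proposition}\label{key}
Let $\gamma=4^{-p-1}c$. Then
$$u_t\ge\gamma\,(1-u)^{-p}\qquad\text{wherever }u>3/4.$$
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Comparison of $u_t$ with $u-\psi$.}
Let $Q_1=(t_0,T)\times(\Omega\setminus K)$. In $Q_1$ we have $\psi<1/2$, so the convexity of $g$ and \eqref{A} give
$$\cL(u-\psi)=f\,\bigl[g(u)+g'(u)(\psi-u)\bigr]-A\le f\,g(\psi)-A\le0.$$
Thus $J_1:=u_t-c(u-\psi)$ satisfies $\cL J_1\ge0$ in $Q_1$.

At a point of $\partial Q_1$ with $t<T$, we have $t=t_0$, or $x\in\partial\Omega$, or $x\in K$. By Lemma~\ref{basic}, $u_t\ge0\ge u-\psi$ in the first two cases, and $u_t\ge c\ge c(u-\psi)$ in the third. Lemma~\ref{MP} yields $J_1\ge0$, hence $u_t\ge c(u-1/2)$, in $Q_1$.

By Lemma~\ref{basic}(i), any point where $u\ge3/4$ belongs to $(t_0,T)\times\Omega$. It lies either in $Q_1$ or in $(t_0,T)\times K$, where $u_t\ge c$. Consequently,
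\begin{equation}\label{level}
u_t\ge c/4\qquad\text{wherever }u\ge3/4.
\end{equation}

{\bf Step 2.} {\it Comparison of $u_t$ with $g(u)$.}
Let $Q_2=\{u>3/4\}$, an open subset of $(t_0,T)\times\Omega$, and let $J_2:=u_t-\gamma g(u)$. Since
$$\cL\bigl(g(u)\bigr)=g'(u)\bigl[u_t-\Delta u-fg(u)\bigr]-g''(u)|\nabla u|^2=-g''(u)|\nabla u|^2\le0,$$
we have $\cL J_2\ge0$. On $\partial Q_2\cap\{t<T\}$ we have $u=3/4$, so that $J_2\ge c/4-4^p\gamma=0$ by \eqref{level}. Lemma~\ref{MP} gives $J_2\ge0$ in $Q_2$.
\end{proof}

\section{Proof of Theorems \ref{thmES} and \ref{thmU}}\label{secU}

\subsection{Proof of Theorem \ref{thmU}}

Let $\gamma$ be as in Proposition~\ref{key}, and let $x_0\in\overline\Omega$ satisfy $f(x_0)<\gamma$. By continuity of $f$, we can choose $b,\sigma>0$ so small that $\sigma b^2\le1/4$ and
$$\gamma-f>2n\sigma\qquad\text{on }N:=\{x\in\overline\Omega;\ |x-x_0|\le b\}.$$
Fix $t\in(0,T)$. We claim that
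$$W(x):=u(t,x)+\sigma\bigl(b^2-|x-x_0|^2\bigr)\le1\qquad\text{on }N.$$
If not, $W$ attains its maximum over $N$ at a point $y$ with $W(y)>1$. Since $u<1$, we have $|y-x_0|<b$. Since $\sigma b^2\le1/4$, we have $u(t,y)>3/4$, and in particular $y\notin\partial\Omega$. So $y$ is an interior point of $N$. By Proposition~\ref{key} and $g\ge1$, at $(t,y)$ we have
$$0\ge\Delta W=u_t-fg(u)-2n\sigma\ge(\gamma-f)g(u)-2n\sigma>0,$$
which is absurd. This proves the claim.

It follows that $u(t,x)\le1-\frac34\sigma b^2$ for all $t\in(0,T)$ and all $x\in\overline\Omega$ with $|x-x_0|\le b/2$. Hence $x_0\notin\cT_f$. \qed

\subsection{Proof of Theorem \ref{thmES}}

Take $\gamma_0=\gamma\,({\rm diam}\,\Omega)^{-p-1}$. The hypothesis of (i) implies $f(x_0)<\gamma$, and that of (ii) implies $f<\gamma$ on $\overline\Omega\setminus\omega$. Both conclusions follow from Theorem~\ref{thmU}. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

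{\bf Step 1.} {\it Type I estimate.}
Suppose $u(t,x)>3/4$. Then $u(s,x)>3/4$ for all $s\in[t,T)$, because $u_t\ge0$. Proposition~\ref{key} gives $\partial_s(1-u(s,x))^{p+1}\le-(p+1)\gamma$ on this interval, and integration yields
$$(1-u(t,x))^{p+1}\ge(p+1)\gamma\,(T-t).$$
If instead $u(t,x)\le3/4$, then $(1-u(t,x))^{p+1}\ge4^{-p-1}M^{-1}(T-t)$, since $T\le M$. This proves the first inequality in \eqref{global}.

\smallskip
{\bf Step 2.} {\it Boundary estimate.}
By Step 1, with $C_1=M\kappa^{-p}$,
$$u_t-\Delta u\le F(t):=C_1(T-t)^{-\frac p{p+1}}.$$
Given $\tau>0$, let $\Lambda=C_1\tau^{-\frac p{p+1}}$ and
$$z(t,x)=\frac\Lambda A\,\psi(x)+\int_0^t\bigl(F(s)-\Lambda\bigr)_+\,ds.$$
Then $z\ge0$ and $z_t-\Delta z=\max(F,\Lambda)\ge F$, so that $u\le z$ by the maximum principle. The integrand is at most $F(s)$ and vanishes when $T-s\ge\tau$. Therefore
$$u(t,x)\le C_1\tau^{-\frac p{p+1}}\,\frac{\psi(x)}A+(p+1)C_1\tau^{\frac1{p+1}}\qquad\text{in }[0,T)\times\Omega,\ \text{ for every }\tau>0.$$
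For given $x\in\Omega$, the choice $\tau=\psi(x)/A$ leads to
$$u(t,x)\le(p+2)\,C_1\bigl(\psi(x)/A\bigr)^{\frac1{p+1}}.$$
Since $\psi\le\|\nabla\psi\|_\infty\,\delta$, the second inequality in \eqref{global} follows.

In particular, the closed set $\cT_f$ is contained in $\{\delta\ge C^{-p-1}\}$. Finally, any $f\in E$ with $T_f<\infty$ is continuous and not identically zero, so it satisfies \eqref{H} for suitable $M$, $r$ and $B$. \qed

\end{document}
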